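\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Boundary conformality by rescaling]{Boundary conformality of isometries of pseudoconvex domains by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Capogna and Le Donne: an isometry between smooth strongly pseudoconvex domains, for Finsler metrics with the boundary behavior of the Kobayashi metric, induces a smooth conformal map of the sub-Riemannian boundaries. Rescaling shows that the boundary map is nearly complex linear, or antilinear, at every point and every small scale. The Hartogs--Bochner theorem, the maximum principle and a reflection then give smoothness. The proof uses neither Gromov hyperbolicity nor the regularity of $1$-quasiconformal maps, and Fefferman's extension theorem remains a corollary.
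\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D\subset\C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain with smooth boundary. The Levi form is a hermitian metric on the complex tangent spaces $H_p$ of $\p D$, and it defines a Carnot--Carath\'eodory distance $d_{CC}$. It also governs, through the estimate \eqref{hyp} below, the boundary behavior of the Kobayashi, Carath\'eodory and (normalized) Bergman metrics; see \cite{Ma,BB1,BB2}. Balogh and Bonk \cite{BB2} deduced from this estimate that such metrics are Gromov hyperbolic, with $\p D$ as boundary at infinity. In particular, their isometries have boundary values. Our purpose is to give a simpler proof of the following result of Capogna and Le Donne \cite{CL}.

\begin{theorem}\label{main}
Let $D_1,D_2\subset\C^n$, $n\ge2$, be bounded strongly pseudoconvex domains with $C^\infty$ boundary. Give each of them the distance $d_K$ of a Finsler structure satisfying \eqref{hyp}. Then every isometry $f:(D_1,d_K)\to(D_2,d_K)$ extends to a homeomorphism of the closures, and its boundary map $F:\p D_1\to\p D_2$ is a $C^\infty$ diffeomorphism that is conformal for $d_{CC}$.
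\end{theorem}

The argument of \cite{CL} has two parts. The first sharpens the distance estimates of \cite{BB2} and compares the visual metrics of $d_K$ with those of a hyperbolic filling, in order to show that $F$ is $1$-quasiconformal. The second is the Liouville theorem of Capogna, Citti, Le Donne and Ottazzi \cite{CCLO}, which rests on the regularity theory of the subelliptic $p$-Laplacian.

We replace both parts, each by one proposition. For $p\in\p D$ let $\nu(p)$ be the outer unit normal, let $Z_H$ be the orthogonal projection of $Z\in\C^n$ to $H_p$, and put
\[
\Bx(p,s)=\{z\in\C^n:\ |z-p|\le s,\ \ |\langle z-p,\nu(p)\rangle|\le s^2\},
\]
where $\langle Z,W\rangle=\sum Z_j\bar W_j$. The existence of $F$ is elementary (Lemma~\ref{height}). The first step describes $F$ on small boxes.

\begin{proposition}\label{p1}
For $p\in\p D_1$ and small $s>0$ there are similarities $\Lambda_{p,s}:H_p\to H_{F(p)}$ of the Levi forms, with ratios in a fixed interval $[C^{-1},C]$, such that
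\begin{equation}\label{approx}
\begin{aligned}
F(q)-F(p)&=\Lambda_{p,s}(q-p)_H+o(s),\\
\langle F(q)-F(p),\nu(F(p))\rangle&=O(s^2)
\end{aligned}
\end{equation}
as $s\to0$, uniformly in $p$ and in $q\in\p D_1\cap\Bx(p,s)$. The maps $\Lambda_{p,s}$ are either all complex linear or all antilinear.
\end{proposition}

The reason is that, at a small scale near the boundary, both domains look like complex hyperbolic space, and $f$ looks like an isometry of that space fixing two points at infinity. We do not need to know whether $\Lambda_{p,s}$ converges as $s\to0$, so a compactness argument suffices. The second step uses nothing about $f$ beyond \eqref{approx}.

\begin{proposition}\label{p2}
Let $F:\p D_1\to\p D_2$ be a continuous map satisfying the conclusion of Proposition~\ref{p1} with complex linear $\Lambda_{p,s}$. Then $F$ is a CR map of class $C^\infty$.
\end{proposition}

Proposition~\ref{p1} is proved in Section~\ref{sec:scale}. Proposition~\ref{p2} and Theorem~\ref{main} are proved in Section~\ref{sec:smooth}. Apart from textbook analysis and the geometry of the unit ball, the only result we quote is the Hartogs--Bochner theorem. Since biholomorphisms preserve the Kobayashi distance, Fefferman's theorem \cite{Fe} follows, as it does in \cite{CL}.

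\begin{corollary}
A biholomorphism between domains as in Theorem~\ref{main} extends continuously to the closures and induces a smooth conformal diffeomorphism of the boundaries.
\end{corollary}

The methods have a long history. Rescaling is due to Pinchuk \cite{Pi}. The closest earlier work is that of Seshadri and Verma \cite{SV}, who rescaled Kobayashi and Carath\'eodory isometries and proved that $F$ is CR or anti-CR, \emph{assuming} that $f$ is $C^1$ up to the boundary. For those metrics, the first assertion of Lemma~\ref{height} and the convergence of the rescaled maps are already in their paper. Kim and Krantz \cite{KK} treated Kobayashi isometries onto the ball without that assumption. The reflection argument in Section~\ref{sec:smooth} is the one developed for biholomorphisms by Webster \cite{We}, Nirenberg, Webster and Yang \cite{NWY}, Pinchuk and Khasanov \cite{PK}, and Forstneri\v c \cite{Fo}; see the survey \cite{PSS}.

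What we add is the uniform boundary estimate \eqref{approx}. It takes the place of the $C^1$ assumption of \cite{SV}, and it also gives the derivative bounds needed for the reflection. A reader willing to quote the theorem of Pinchuk and Tsyganov \cite{PT}, that continuous CR maps between smooth strongly pseudoconvex hypersurfaces of $\C^n$ are smooth, can go from Lemma~\ref{CR} directly to Section~\ref{sec:end}. We do not use that theorem.

\section{Preliminaries}\label{prelim}

We fix notation, describe the model space, and recall two classical tools. The letter $C$ denotes constants that do not depend on the points or scales involved, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\subsection{Pseudoconvex domains and Finsler structures}
Let $D$ be as in the introduction; recall that the boundary of such a domain is connected. Let $\delta$ be the signed Euclidean distance to $\p D$, positive in $D$, and let $\varphi=-\delta$. We use the same letters for both domains. Near $\p D$ the function $\varphi$ is smooth, and we set $\nu=\nabla\varphi$. The points of $D$ near $\p D$ are uniquely of the form
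\[
p_t=p-t\nu(p),\qquad p\in\p D,\quad t>0\text{ small},
\]
and $\delta(p_t)=t$, $\nu(p_t)=\nu(p)$. We have $H_p=\{Z:\langle Z,\nu(p)\rangle=0\}$, and we write $Z_N=Z-Z_H$. With
\[
L_u(x,Z)=\sum u_{z_j\bar z_k}(x)Z_j\bar Z_k,\qquad Q(x,Z)=\sum\varphi_{z_jz_k}(x)Z_jZ_k,
\]
Taylor's formula reads
\begin{equation}\label{taylor}
\varphi(x+Z)=\varphi(x)+\Re\big(\langle Z,\nu(x)\rangle+Q(x,Z)\big)+L_\varphi(x,Z)+O(|Z|^3).
\end{equation}

The Levi form $L_\varphi(p,\cdot)$ is positive definite on $H_p$, and $d_{CC}$ is the infimum of the Levi lengths of curves tangent to $H$. A diffeomorphism $F:\p D_1\to\p D_2$ is \emph{conformal} if each $dF_p$ maps $H_p$ onto $H_{F(p)}$ by a similarity of the Levi forms. If $\lambda(p)$ is its ratio, comparison of the lengths of short curves gives $d_{CC}(F(p),F(q))/d_{CC}(p,q)\to\lambda(p)$ as $q\to p$.

A \emph{Finsler structure} is a Borel function $K$ on $D\times\C^n$ such that $K(x,\tau Z)=|\tau|K(x,Z)$ for real $\tau$, and $K(x,Z)\asymp|Z|$ on each compact subset of $D$. The distance $d_K$ is the infimum of the $K$-lengths of piecewise $C^1$ curves. An \emph{isometry} is a distance-preserving bijection. The hypothesis of Theorem~\ref{main} is the one in \cite{CL}: for each $\e\in(0,1)$ there are $t_0,C>0$ such that, for $p\in\p D$, $0<t\le t_0$ and $Z\in\C^n$,
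\begin{multline}\label{hyp}
(1-C\sqrt t)\Big(\frac{|Z_N|^2}{4t^2}+(1-\e)\frac{L_\varphi(p,Z_H)}{t}\Big)^{1/2}\le K(p_t,Z)\\
\le(1+C\sqrt t)\Big(\frac{|Z_N|^2}{4t^2}+(1+\e)\frac{L_\varphi(p,Z_H)}{t}\Big)^{1/2}.
\end{multline}
It implies that, uniformly as $t\to0$,
\begin{equation}\label{asym}
K(p_t,Z)^2=(1+o(1))\,L_{-\log\delta}(p_t,Z)\asymp\frac{|Z_N|^2}{t^2}+\frac{|Z|^2}{t}.
\end{equation}
Indeed, $L_{-\log\delta}(p_t,Z)=|Z_N|^2/(4t^2)+L_\varphi(p_t,Z)/t$. Replacing $L_\varphi(p_t,Z)$ by $L_\varphi(p,Z_H)$ changes this by $O(|Z|^2+|Z||Z_N|/t)$, which is $O(\sqrt t)$ times the right side of \eqref{asym}.

\subsection{Complex hyperbolic space}
Write $w=(w',w_n)\in\C^{n-1}\times\C$ and set
\[
r(w)=\Re w_n-|w'|^2,\qquad S=\{r>0\},\qquad w_*=(0,1).
\]
Let $d_S$ be the distance of the Riemannian metric $L_{-\log r}$ on $S$. The Cayley map $w\mapsto(2w',w_n-1)/(w_n+1)$ is an isometry onto the unit ball with its complete, negatively curved metric, whose distance is given by
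\begin{equation}\label{cosh}
\cosh^2d(z,\zeta)=\frac{|1-\langle z,\zeta\rangle|^2}{(1-|z|^2)(1-|\zeta|^2)}.
\end{equation}
These facts and the next lemma are classical; see \cite{Go}.

\begin{lemma}\label{model}
Let $g:S\to S$ preserve $d_S$. Suppose that $g(0,t)\to0$ as $t\to0^+$ and $|g(0,t)|\to\infty$ as $t\to+\infty$. Then $g$ or $\bar g$ has the form $w\mapsto(\lambda Uw',\lambda^2w_n)$, with $\lambda>0$ and $U$ unitary.
\end{lemma}

\begin{proof}
The half-line $\{(0,t):t>0\}$ is the only geodesic from $0$ to $\infty$, so $g$ translates it along itself. After composing with an isometry $w\mapsto(\lambda w',\lambda^2w_n)$, we may assume that $g$ fixes it pointwise. View $g$ in the ball, where it now fixes the diameter with endpoints $(0,\pm1)$. It maps radii isometrically to radii, so $|g(z)|=|z|$ and $g(\tau z)=\tau g(z)$ for $0\le\tau\le1$. By \eqref{cosh},
\[
|1-\tau\langle g(z),g(\zeta)\rangle|=|1-\tau\langle z,\zeta\rangle|.
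\]
Thus $g$ preserves $\Re\langle\cdot,\cdot\rangle$ and $|\langle\cdot,\cdot\rangle|$. Hence it is real orthogonal and $g(iz)=\pm ig(z)$, with a constant sign by continuity. So $g$ or $\bar g$ is $z\mapsto(Uz',z_n)$. This map and conjugation both commute with the Cayley map.
\end{proof}

\subsection{CR functions and totally real manifolds}
Let $J$ denote multiplication by $i$ on $H$. A continuous function $h$ on $\p D$ is \emph{CR} if $(JX)h=iXh$ in the sense of distributions for every smooth real vector field $X$ tangent to $H$. We use the following form of the Hartogs--Bochner theorem \cite{Wei}.

\begin{theorem}[Hartogs--Bochner]\label{HB}
If a bounded domain in $\C^n$, $n\ge2$, has smooth connected boundary, then every continuous CR function on the boundary extends to a function that is continuous on the closure and holomorphic inside.
\end{theorem}

Let $G\cong\mathbb P^{n-1}$ be the manifold of complex hyperplanes through $0$ in $\C^n$, with a fixed Riemannian distance, and let $m=2n-1$. The set
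\[
\Sigma=\{(p,H_p):p\in\p D\}
\]
is a real $m$-dimensional submanifold of the complex $m$-dimensional manifold $\C^n\times G$. Webster \cite{We} observed that it is totally real, which has the following standard consequence.

\begin{lemma}\label{chart}
Each point of $\Sigma$ is $\chi(0)$ for a diffeomorphism $\chi$ from a neighborhood of $0$ in $\C^m$ onto an open subset of $\C^n\times G$, under which $\R^m$ corresponds to $\Sigma$, and such that $\bar\p\chi$ and $\bar\p(\chi^{-1})$ vanish to infinite order on $\R^m$ and $\Sigma$, respectively.
\end{lemma}

\begin{proof}
A complex line tangent to $\Sigma$ would project onto a complex line $\C Z\subset H_p$ on which the differential of $q\mapsto H_q=\ker\p\varphi_q$ is complex linear. But the antilinear part of this differential sends $Z$ to the restriction of $\sum\varphi_{z_j\bar z_k}\bar Z_k\,dz_j$ to $H_p$, whose value on $Z$ is $L_\varphi(p,Z)\ne0$. So $\Sigma$ is totally real.

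Take a local parametrization $\chi(x)$ of $\Sigma$, written in holomorphic coordinates. By Borel's lemma it has a smooth extension $\chi(x+iy)$ with Taylor series $\sum_\alpha\p^\alpha\chi(x)(iy)^\alpha/\alpha!$ in $y$. Then $\bar\p\chi$ vanishes to infinite order on $\R^m$, and $d\chi_0$ is invertible because $\Sigma$ is totally real. Applying $\bar\p$ to $\chi\circ\chi^{-1}=\mathrm{id}$ gives the claim about $\chi^{-1}$.
\end{proof}

\section{Rescaling an isometry, after Pinchuk}\label{sec:scale}

In this section $f$ is the isometry of Theorem~\ref{main}.

\subsection{Lemmata}
The first lemma constructs $F$ and bounds its distance from $f$. The second compares $d_K$ with $d_S$.

\begin{lemma}\label{height}
We have $\delta(f(x))\asymp\delta(x)$ on $D_1$. The map $f$ extends to a homeomorphism of the closures, and its boundary map $F$ satisfies
\begin{equation}\label{normal}
f(p_t)\in\Bx(F(p),C\sqrt t)\qquad\text{for $p\in\p D_1$ and small $t>0$.}
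\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hyp},
\[
K(p_t,Z)\ge\frac{1-C\sqrt t}{2t}\,|d\delta(Z)|,\qquad K(p_t,\nu(p))\le\frac{1+C\sqrt t}{2t}.
\]
Integrate the first bound along arbitrary curves near the boundary, and the second along normal segments. Since $t^{-1/2}$ is integrable, we get $d_K(x_0,x)=-\frac12\log\delta(x)+O(1)$ for any fixed $x_0$. Using this in $D_1$ and in $D_2$, with base points $x_0$ and $f(x_0)$, gives $\delta\circ f\asymp\delta$.

The curve $c(t)=f(p_t)$ is locally Lipschitz, its $d_K$-speed is at most $C/t$, and $\delta(c(t))\asymp t$. By \eqref{asym}, for almost every $t$,
\[
|c'(t)|\le C/\sqrt t,\qquad|\langle c'(t),\nu(c(t))\rangle|\le C.
\]
By the first bound, $c(t)$ has a limit $F(p)\in\p D_2$ as $t\to0$, and $|c(t)-F(p)|\le C\sqrt t$. The convergence is uniform in $p$, so $f$ extends continuously. The same holds for $f^{-1}$, so the extension is a homeomorphism. Finally, $|\nu(c(t))-\nu(F(p))|\le C\sqrt t$, so the two bounds give $|\langle c'(t),\nu(F(p))\rangle|\le C$. Integration yields \eqref{normal}.
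\end{proof}

For $p\in\p D$ choose a complex linear map $A_p:\C^{n-1}\to H_p$ with $L_\varphi(p,A_pw')=|w'|^2$; the choice need not be continuous in $p$. For $s>0$ define a polynomial automorphism of $\C^n$ by
\[
\sigma_{p,s}(w)=p+sA_pw'-s^2\big(w_n+Q(p,A_pw')\big)\nu(p).
\]
Then $\sigma_{p,s}(0,t)=p_{ts^2}$. For $s\le 1$, a fixed bounded set is mapped into $\Bx(p,Cs)$. Conversely, for all $a>0$,
\begin{equation}\label{boxes}
\sigma_{p,s}^{-1}(\Bx(p,as))\subset\{|w'|\le Ca,\ |w_n|\le Ca^2\}.
\end{equation}
We write $B_K$ and $B_S$ for the balls of $d_K$ and $d_S$.

\begin{lemma}\label{converge}
Let $\sigma=\sigma_{p,s}$. The following hold as $s\to0$, uniformly in $p$.
\begin{enumerate}
\item[(i)] $s^{-2}\delta\circ\sigma\to r$ in $C^2$ on compact subsets of $\C^n$.
\item[(ii)] $d_K(\sigma(w),\sigma(\tilde w))\to d_S(w,\tilde w)$ uniformly on compact subsets of $S\times S$.
\item[(iii)] For each $R>0$, eventually $B_K(\sigma(w_*),R)\subset\sigma(B_S(w_*,R+1))$.
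\end{enumerate}
\end{lemma}

\begin{proof}
The function $\delta(\sigma(w))$ is smooth in $(s,w,p,A_p)$, and it equals $s^2r(w)+O(s^3)$ by \eqref{taylor}. As $(p,A_p)$ ranges in a compact set, (i) follows. Since $\sigma$ is holomorphic,
\[
\sigma^*L_{-\log\delta}=L_{-\log(s^{-2}\delta\circ\sigma)}\longrightarrow L_{-\log r}
\]
on compact subsets of $S$. The balls $B_S(w_*,\rho)$ are relatively compact in $S$. So, by \eqref{asym}, $\sigma$ changes the lengths of curves in such a ball by a factor $1+o(1)$. In particular, a curve that starts at $\sigma(w_*)$ and leaves $\sigma(B_S(w_*,\rho))$ has length at least $\rho-o(1)$. This gives (iii). For large $\rho$ it also confines the nearly minimizing curves in (ii) to $\sigma(B_S(w_*,\rho))$, and (ii) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p1}}
We study the rescaled maps
\[
f_{p,s}=\sigma_{F(p),s}^{-1}\circ f\circ\sigma_{p,s}.
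\]

\noindent\emph{Step 1: the limits are linear.}
Take any sequence of pairs $(p,s)$ with $s\to0$; the point $p$ may vary. By \eqref{normal} and \eqref{boxes}, the points $f_{p,s}(w_*)$ are bounded. By Lemma~\ref{converge}(i),
\[
r(f_{p,s}(w_*))=s^{-2}\delta(f(p_{s^2}))+o(1)\asymp1,
\]
so they eventually stay in a compact subset of $S$. Since $f$ is an isometry, parts (ii) and (iii) now show that $f_{p,s}$ eventually maps any given compact subset of $S$ into a fixed one, and preserves $d_S$ there up to a uniform error $o(1)$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a distance-preserving map $g:S\to S$.

In the limit, Lemma~\ref{height} and \eqref{boxes} give $r\circ g\asymp r$, and $|g(0,t)|\le C\sqrt t$ for $t\le1$. By Lemma~\ref{model}, $g$ or $\bar g$ is $w\mapsto(\lambda Uw',\lambda^2w_n)$. Moreover $\lambda^2=r(g(w_*))\asymp1$, with constants independent of the sequence.

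\medskip\noindent\emph{Step 2: all limits have the same type.}
Let $\kappa(p,s)$ be the imaginary part of the last coordinate of $f_{p,s}(0,1+i)$. It does not depend on $A_p$ or $A_{F(p)}$, and it is continuous in $(p,s)$. Along a subsequence as in Step 1 it tends to $\lambda^2$ if $g$ is holomorphic, and to $-\lambda^2$ otherwise. Hence $\kappa$ has no zero on $\p D_1\times(0,s_0)$ for some $s_0>0$. This set is connected, so $\kappa$ has one sign on it. The limits are therefore all holomorphic or all antiholomorphic.

\medskip\noindent\emph{Step 3: passage to the boundary.}
Among the similarities $H_p\to H_{F(p)}$ of the type found in Step 2, with ratio in the compact range found for $\lambda$ in Step 1, let $\Lambda_{p,s}$ minimize the largest error in the first line of \eqref{approx}. If \eqref{approx} failed, it would fail along every subsequence of some sequence $(p,s)$ with $s\to0$. So it suffices to verify it, with some such similarities, along a sequence for which $f_{p,s}\to g$. Write $Bw'$ for the first $n-1$ coordinates of $g(w)$, and take $\Lambda=A_{F(p)}BA_p^{-1}$.

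Fix $\e\in(0,1]$. For $q\in\p D_1\cap\Bx(p,s)$ put $y=q_{\e^2s^2}$ and $w=\sigma_{p,s}^{-1}(y)$. Then $w$ is bounded and $r(w)=\e^2+o(1)$, so $w$ stays in a compact subset of $S$. Also $sA_pw'=(q-p)_H+O(s^2)$. Thus, uniformly in $q$,
\begin{equation}\label{inside}
f(y)=\sigma_{F(p),s}\big(g(w)+o(1)\big)=F(p)+\Lambda(q-p)_H+o(s).
\end{equation}
By \eqref{normal}, $|f(y)-F(q)|\le C\e s$ with $C$ independent of $\e$. Since $\e$ is arbitrary, the first line of \eqref{approx} follows.

For the second line take $\e=1$. By \eqref{inside} and \eqref{normal}, the point $f(y)$ lies in both $\Bx(F(p),Cs)$ and $\Bx(F(q),Cs)$. In particular $|\nu(F(p))-\nu(F(q))|\le Cs$. So both $f(y)-F(p)$ and $f(y)-F(q)$ have inner product $O(s^2)$ with $\nu(F(p))$, and so does their difference. \qed

\section{Smoothness of the boundary map and proof of the main result}\label{sec:smooth}

Until Section~\ref{sec:end}, $F$ is any map as in Proposition~\ref{p2}.

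\subsection{Lemmata}
We first extend $F$ holomorphically, and then carry \eqref{approx} inside by the maximum principle.

\begin{lemma}\label{CR}
The map $F$ is CR. Hence it has a continuous extension $\Phi:\overline{D_1}\to\C^n$ that is holomorphic in $D_1$.
\end{lemma}

\begin{proof}
Let $X$ be a smooth vector field tangent to $H$, with flow $\theta^X_\tau(p)=p+\tau X(p)+O(\tau^2)$. For small $\tau>0$, both $\theta_\tau^X(p)$ and $\theta_\tau^{JX}(p)$ lie in $\Bx(p,C\tau)$. Since $\Lambda_{p,C\tau}$ is complex linear, \eqref{approx} gives
\[
\frac{F\circ\theta^{JX}_\tau-F}{\tau}-i\,\frac{F\circ\theta^X_\tau-F}{\tau}\longrightarrow0
\]
uniformly as $\tau\to0$. In the sense of distributions, the left side tends to $(JX)F-iXF$. So $F$ is CR, and Theorem~\ref{HB} applies.
\end{proof}

\begin{lemma}\label{slice}
Fix $M>0$. Let $z\in D_1$, $P\in G$ and $p\in\p D_1$ satisfy $|z-p|+\dist(P,H_p)\le Mt$, where $t=\delta(z)$. If $t$ is small enough, then $|\Phi(z)-F(p)|\le C\sqrt t$ and, for all $V\in P$,
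\[
|\Phi'(z)V|\ge C^{-1}|V|,\qquad|\langle\Phi'(z)V,\nu(F(p))\rangle|\le C\sqrt t\,|V|.
\]
\end{lemma}

\begin{proof}
As in Lewy's extension argument \cite{Le}, we cut $D_1$ with a complex hypersurface. For $V\in P$ put $\psi(V)=z+V-Q(p,V)\nu(p)$. For fixed $R$ and $|V|\le R\sqrt t$, the hypothesis and \eqref{taylor} give
\[
\psi(V)-p=V_H+O(t),\qquad\varphi(\psi(V))=-t+L_\varphi(p,V_H)+O(t^{3/2}),
\]
where $V_H$ is taken at $p$. Fix $R$ so large that, for small $t$, the last expression is positive when $|V|=R\sqrt t$. Then the open set
\[
\Omega=\{V\in P:\ |V|<R\sqrt t,\ \psi(V)\in D_1\}
\]
contains the ball $|V|<C^{-1}\sqrt t$, and $\psi(\p\Omega)\subset\p D_1\cap\Bx(p,s)$ with $s=C\sqrt t$. By \eqref{approx}, on $\p\Omega$ we have
\[
\Phi(\psi(V))-F(p)-\Lambda_{p,s}V_H=o(\sqrt t),\qquad\langle\Phi(\psi(V))-F(p),\nu(F(p))\rangle=O(t).
\]
The left sides are holomorphic in $V$, so the same bounds hold on $\Omega$. Taking $V=0$ gives the estimate for $\Phi(z)$. Cauchy's estimates at $0$ give the last inequality of the lemma, and also $\Phi'(z)V=\Lambda_{p,s}V_H+o(1)|V|$. The lower bound follows because $|\Lambda_{p,s}V_H|\asymp|V|$ on $P$.
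\end{proof}

\subsection{Proof of Proposition~\ref{p2}}
The lift
\[
\widehat\Phi(z,P)=(\Phi(z),\Phi'(z)P)\in\C^n\times G
\]
is defined and holomorphic on the open set where $\Phi'(z)$ is injective on $P$. The pairs $(z,P)$ of Lemma~\ref{slice} belong to this set, and for them $\widehat\Phi(z,P)$ is within $C\sqrt t$ of $(F(p),H_{F(p)})$.

\medskip\noindent\emph{Step 1: coordinates.}
Fix $a\in\p D_1$. Take charts $\chi_1,\chi_2$ from Lemma~\ref{chart}, centered at $(a,H_a)$ and $(F(a),H_{F(a)})$, and let $z(\cdot)$ be the $\C^n$-component of $\chi_1$. The differential $dz_0$ is complex linear and maps $\R^m$ onto $T_a\p D_1$, which is not a complex subspace. So $y\mapsto\delta(z(iy))$ has a nonzero differential at $0$. After a real linear change of variables, this differential is $y_1+\dots+y_m$. Since $\delta\circ z=0$ on $\R^m$, we get $\delta(z(x+iy))\asymp|y|$ on the wedge
\[
W=\{x+iy\text{ near }0:\ y_1,\dots,y_m\ge0,\ y\ne0\}.
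\]
Hence Lemma~\ref{slice} applies to $\chi_1(x+iy)$ for $x+iy\in W$, with $p=z(x)$ and a fixed $M$. Define
\[
u=\chi_2^{-1}\circ\widehat\Phi\circ\chi_1\ \text{ on }W,\qquad u(x)=\chi_2^{-1}\big(F(z(x)),H_{F(z(x))}\big)\ \text{ for real }x.
\]
On $\R^m$ the map $u$ is continuous and real valued, and it is $F$ written in smooth charts. By Lemma~\ref{slice},
\begin{equation}\label{holder}
|u(x+iy)-u(x)|\le C|y|^{1/2}\qquad\text{on }W.
\end{equation}

\medskip\noindent\emph{Step 2: $\bar\p u$ vanishes to infinite order at $\R^m$.}
In fixed affine coordinates on $G$, each derivative of $\widehat\Phi$ at $\chi_1(x+iy)$ is bounded on $W$ by some negative power of $|y|$. Indeed, this holds for the derivatives of the bounded map $\Phi$, by Cauchy's estimates. The coordinates of $\Phi'(z)P$ are ratios of minors of $\Phi'(z)|_P$, and Lemma~\ref{slice} bounds the denominator away from zero. Now
\[
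\bar\p u=\p(\chi_2^{-1})\cdot\widehat\Phi'\cdot\bar\p\chi_1+\bar\p(\chi_2^{-1})\cdot\overline{\widehat\Phi'\cdot\p\chi_1}.
\]
Each term of any derivative of this expression has as a factor a derivative, of order $\ge0$, of $\bar\p\chi_1$ or of $\bar\p(\chi_2^{-1})$. By Lemma~\ref{chart} and \eqref{holder}, that factor is $O(|y|^N)$ for every $N$. So $\bar\p u$ and all its derivatives are $O(|y|^N)$ on $W$, for every $N$.

\medskip\noindent\emph{Step 3: reflection.}
Let $e_j$ be a coordinate vector of $\R^m$ and let $x\in\R^m$ be near $0$. On a small disc about $0$ in $\C$, independent of $x$, define
\[
v(\zeta)=u(x+\zeta e_j)\quad(\Im\zeta\ge0),\qquad v(\zeta)=\overline{v(\bar\zeta)}\quad(\Im\zeta<0).
\]
This map is continuous, by \eqref{holder} and because $u$ is real on $\R^m$. By Step 2, the function $\p v/\p\bar\zeta$, extended by zero on the real axis, is a smooth function $b$ with each derivative bounded uniformly in $x$. Since $v$ has no jump across the axis, $\p v/\p\bar\zeta=b$ holds on the whole disc in the sense of distributions. By interior regularity for $\p/\p\bar\zeta$, the map $v$ is smooth, and each of its derivatives at $0$ is bounded uniformly in $x$.

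Thus $u|_{\R^m}$ is smooth along coordinate lines, and each $\p_{x_j}^ku$ is bounded near $0$. If $\beta$ is a smooth cutoff function supported there, integration by parts in $x_j$ shows that $\xi_j^k\,\widehat{\beta u}(\xi)$ is bounded for all $j$ and $k$. The Fourier transform of $\beta u$ therefore decreases rapidly, so $\beta u$ is smooth. Hence $F$ is smooth near $a$. \qed

\subsection{Proof of Theorem~\ref{main}}\label{sec:end}
Lemma~\ref{height} gives the extension of $f$. If the maps $\Lambda_{p,s}$ of Proposition~\ref{p1} are complex linear, Proposition~\ref{p2} shows that $F$ is smooth. If they are antilinear, we apply it instead to $\bar F$, with the conjugate domain $\{\bar z:z\in D_2\}$ as target. The same reasoning applies to $f^{-1}$, so $F$ is a diffeomorphism.

Given $Z\in H_p$, take a smooth curve $q(\tau)=p+\tau Z+O(\tau^2)$ in $\p D_1$. Then $q(\tau)\in\Bx(p,C\tau)$ for small $\tau>0$, and \eqref{approx} gives
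\[
dF_p(Z)=\lim_{s\to0}\Lambda_{p,s}Z.
\]
So $dF_p|_{H_p}$ is a limit of similarities $H_p\to H_{F(p)}$ with ratios in $[C^{-1},C]$, and is itself a similarity. Hence $F$ is conformal. \qed

\end{document}
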